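\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cb{{\mathbf C}}
\newcommand\Fb{{\mathbf F}}
\newcommand\Zb{{\mathbf Z}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Bb{{\mathbb B}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\Qt{{\widetilde Q}}
\newcommand\Mh{{\widehat M}}
\newcommand\Xh{{\widehat X}}
\newcommand\eps{\varepsilon}
\newcommand\fp{\mathop{\mbox{\Large$*$}}}

\begin{document}

\title[Subfactors of free products]{Subfactors of free products of rescalings, via semicircular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dykema's theorem that, for every II$_1$--factor $Q$, every standard lattice is the standard invariant of a subfactor of a free product of rescalings of $Q$.
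The finite depth version and the versions relative to a given subfactor come from the same argument.
It consists of one lemma on polar decompositions along a tree, used twice, and the fact that a module over a semifinite factor is determined by its dimension.
\end{abstract}

\maketitle

\section{Introduction}

Popa~\cite{P} gave axioms for the higher relative commutants of a finite index subfactor, and showed that every system satisfying them, called a \emph{standard lattice}, comes from a subfactor.
Popa and Shlyakhtenko~\cite{PS} then realized all standard lattices inside the single factor $L(\Fb_\infty)$.
Their subfactors are corners of amalgamated free products
\begin{equation}\label{eq:afp}
A*_B(Q\otimes B),
\end{equation}
where $B\subset A$ is an inclusion of atomic algebras built from the lattice.
Any II$_1$--factor $Q$ gives the right standard invariant, and the problem is to recognize the algebra~\eqref{eq:afp}.
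They did so for $Q=L(\Fb_\infty)$, and Dykema~\cite{D} did so for all $Q$.

Dykema deduced the following results, which we reprove.
For any standard lattice $\Gc$ and any $Q$, there is a subfactor $P_{-1}\subset P_0$ with standard invariant $\Gc$ and with
\[
P_0\cong\fp_{i=1}^\infty Q_{s_i},\qquad P_{-1}\cong\fp_{i=1}^\infty Q_{t_i},
\]
where the $s_i$ and $t_i$ depend only on $\Gc$ (Theorem~\ref{thm:inf}).
If $\Gc$ has finite depth, then finitely many rescalings and an interpolated free group factor with finite parameter suffice (Theorem~\ref{thm:fin}); this extends a theorem of R\u adulescu~\cite{Ra}.
If $Q$ has full fundamental group, then every standard lattice occurs in $Q*Q*\cdots$ (Theorem~\ref{thm:univ}).
Finally, the two factors of a given subfactor can be enlarged by free products of these kinds without changing the standard invariant (Theorem~\ref{thm:rel}).
This last result uses~\eqref{eq:afp} with $A$ a II$_\infty$--factor.

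The proof in~\cite{D} treats the two kinds of $A$ separately.
It adjoins the minimal projections of $B$ one at a time, and for atomic $A$ it runs a second induction over partial isometries.
Freeness is checked on words at every step, and the theory of free scaled products~\cite{Dsub} controls the embeddings in the inductive limit.

Our proof has no induction and does not use free scaled products.
We are free to choose the factor that goes into~\eqref{eq:afp}, and we take $Q*L(\Fb_n)$ in place of $Q$.
The amalgamated free product is then a corner of a semicircular algebra over the \emph{direct sum} $A\oplus(Q\otimes B)$.
The bimodule defining this algebra is determined by its Murray--von Neumann dimensions, so we may forget how it was built from $B$ and rebuild it from $\Cb$.
This turns the free product over $B$ into a free product over the scalars.
We do not recover the formulas of~\cite[Propositions 2.1 and 3.1]{D} for~\eqref{eq:afp} without the extra free group factor; the theorems on subfactors do not need them.

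The tools have well known sources.
Operator valued semicircular systems are due to Shlyakhtenko~\cite{Sh}.
He used amalgamated freeness to rescale $Q*L(\Fb_s)$ in~\cite{Sh98}, and semicircular systems are the tool used in~\cite{PS} for $Q=L(\Fb_\infty)$, which is the closest precedent for our method.
Compressing by means of polar decompositions of circular elements is Voiculescu's idea~\cite{V}.
Our dimension count is a module theoretic form of the cutting and pasting in~\cite{D94,Ra}, and algebras attached to weighted graphs appear in~\cite{GJS,H}.
As in~\cite{D}, we take the construction of the subfactors from~\cite{PS}, but we do not use the identification of their isomorphism classes made there.
Nor do we use the recent isomorphism of the free group factors~\cite{O,Sh26}, which would make the values of the free group parameters below immaterial.

In \S\ref{sec:semi} we recall semicircular systems.
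In \S\ref{sec:afp} we compute the amalgamated free products, and in \S\ref{sec:subf} we read off the results on subfactors.

\section{Semicircular systems}\label{sec:semi}

In this section we recall Shlyakhtenko's construction and specialize it to coarse bimodules.
Our von Neumann algebras are $\sigma$--finite and carry specified normal faithful semifinite traces, all written $\Tr$.
Inclusions are unital and trace preserving, and amalgamated free products are taken with respect to the trace preserving expectations.
We write $nH$ for the direct sum of $n$ copies of $H$, and $L(\Fb_1)$ for $L(\Zb)$.

A \emph{symmetry} of a Hilbert $X$--bimodule $H$ is an antiunitary involution $J$ with $J(x\xi y)=y^*(J\xi)x^*$.
A vector $\xi\in H$ is \emph{bounded} if $x\mapsto\xi x$ and $x\mapsto x\xi$ extend to bounded maps $L^2X\to H$.
Such a vector gives a creation operator $\ell(\xi)$ on the Fock space $L^2X\oplus\bigoplus_{n\ge1}H^{\otimes_Xn}$, and $\langle\xi,\eta\rangle_X:=\ell(\xi)^*\ell(\eta)$ lies in $X$.
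Let $\Gamma(X,H)$ be the von Neumann algebra generated by $X$ and the operators $s(\xi)=\ell(\xi)+\ell(J\xi)^*$.
Compression to $L^2X$ is a faithful normal expectation $E$ onto $X$, and $\Tr\circ E$ is a trace whose $L^2$--space is the Fock space.
We use the following standard properties.
See~\cite[\S2]{Sh}, and~\cite[\S3]{KV} for an account in the language of bimodules, written for finite traces.

\begin{enumerate}
\item[(S1)]
If $S=JS$ is a set of bounded vectors generating the bimodule $H$, then $X$ and $s(S)$ generate $\Gamma(X,H)$.
The family $s(S)$ is \emph{semicircular over $X$}: its $X$--valued moments are the sums, over noncrossing pairings, of the nested covariances
$E(s(\xi)^*xs(\eta))=\langle\xi,x\eta\rangle_X$.
These moments determine $(\Gamma(X,H),E)$.

\item[(S2)]
For $X\subset Y$, put $K^Y=L^2Y\otimes_XK\otimes_XL^2Y$.
Then
\[
Y*_X\Gamma(X,K)=\Gamma(Y,K^Y),\qquad \Gamma(X,H\oplus K)=\Gamma(X,H)*_X\Gamma(X,K).
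\]
In particular, $\Gamma(X,H\oplus K)=\Gamma(Y,K^Y)$ with $Y=\Gamma(X,H)$.

\item[(S3)]
If $z\in X$ is a central projection, then $\Gamma(X,n\,zL^2X)=(zX\otimes L(\Fb_n))\oplus(1-z)X$.
Hence, by (S2), for $B\subset Y$ we have
\[
\Gamma\big(Y,n(L^2Y\otimes_BL^2Y)\big)=Y*_B(L(\Fb_n)\otimes B).
\]

\item[(S4)]
If $p\in X$ is a projection of central support $1$, then $p\Gamma(X,H)p=\Gamma(pXp,pHp)$.
(Apply (S1) to the bounded vectors of $pHp$, which generate $H$.)
\end{enumerate}

The notation omits $J$ for the following reason.

\begin{lemma}\label{lem:J}
Up to a trace preserving isomorphism fixing $X$, the algebra $\Gamma(X,H)$ depends only on the isomorphism class of the bimodule $H$.
\end{lemma}
\begin{proof}
Let $J_1$ and $J_2$ be symmetries of $H$.
Then $U=J_2J_1$ is a bimodular unitary and $J_1UJ_1=U^*$.
A Borel square root $W$ of $U$ is a bimodular unitary with $J_1WJ_1=W^*$.
So $WJ_1W^*=W^2J_1=J_2$.
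\end{proof}

Now let $X=\bigoplus_{v\in V}X_v$ be a countable direct sum of factors, with minimal central projections $z_v$.
Call a bimodule \emph{coarse} if it is a countable direct sum
\[
H=\bigoplus_n L^2(X)e_n\otimes f_nL^2(X),
\]
where $e_n,f_n\in X$ are projections of finite trace.
Its \emph{dimension matrix} is
\[
d_{vw}=\sum_n\Tr(z_ve_n)\Tr(z_wf_n)\in[0,\infty].
\]
This number is the dimension of $z_vHz_w$ as a module over the semifinite factor $X_v\otimes X_w^{\mathrm{op}}$.
By comparison of projections, \emph{a coarse bimodule is determined up to isomorphism by its dimension matrix}.
If all the $X_v$ are of type II, then every symmetric matrix $d$ with entries in $[0,\infty]$ comes from a coarse bimodule $H$ that has a symmetry.
By Lemma~\ref{lem:J}, we may then write $\Gamma(X,d)$ for $\Gamma(X,H)$.

Inducing to $Y\supset X$ replaces $L^2(X)e\otimes fL^2(X)$ by $L^2(Y)e\otimes fL^2(Y)$, so it preserves dimensions.
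So do amplification and compression by a projection of central support $1$.

\begin{lemma}\label{lem:factor}
If $Y$ is a II$_1$--factor with $\Tr(1)=1$ and $2\le d\le\infty$, then $\Gamma(Y,d)\cong Y*L(\Fb_d)$.
\end{lemma}
\begin{proof}
By~\cite[Definition 2.1]{D94}, $L(\Fb_d)$ is generated by the hyperfinite II$_1$--factor $R$ and elements $p_ns_np_n$, where $(s_n)$ is a semicircular family free from $R$ and the projections $p_n\in R$ satisfy $\sum\Tr(p_n)^2=d-1$.
In other words, $L(\Fb_d)=\Gamma(R,d-1)$.
By (S2), this equals $\Gamma(L(\Fb_2),d-2)$.
Now (S2) and (S3) give
\begin{align*}
\Gamma(Y,d)&=\Gamma(Y*L(\Fb_2),d-2)\\
&=(Y*L(\Fb_2))*_{L(\Fb_2)}\Gamma(L(\Fb_2),d-2)=Y*L(\Fb_d).\qedhere
\end{align*}
\end{proof}

\section{Amalgamated free products}\label{sec:afp}

In this section we first relate free products to semicircular algebras over direct sums, and then use this relation in both directions.

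Let $(X_v)_{v\in V}$ be a countable family of at least two von Neumann algebras, not necessarily factors, that contain a common subalgebra $B$.
Put $X=\bigoplus_vX_v$, let $z_v$ be the unit of $X_v$, and consider the $X$--bimodules
\[
H_{vw}=L^2X_v\otimes_BL^2X_w.
\]
Let $T$ be a tree with vertex set $V$ and root $o$.
Let $H_T$ be the direct sum of the $H_{vw}$ over all ordered pairs of neighbors in $T$, with symmetry $x\otimes y\mapsto y^*\otimes x^*$.
Finally, let $D$ be the free product of the $X_v$ over $B$, and put
\[
Y=D*_B\big(L(\Fb_{|V|-1})\otimes B\big).
\]

\begin{lemma}\label{lem:tree}
Let $K$ be any $X$--bimodule with a symmetry.
Then $z_o$ has central support $1$ in $\Gamma(X,H_T\oplus K)$, and there is a trace preserving isomorphism
\[
z_o\Gamma(X,H_T\oplus K)z_o\cong\Gamma\Big(Y,\ \bigoplus_{v,w\in V}L^2Y\otimes_{X_v}z_vKz_w\otimes_{X_w}L^2Y\Big).
\]
\end{lemma}
\begin{proof}
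It suffices to find a trace preserving isomorphism
\begin{equation}\label{eq:tree}
\Gamma(X,H_T)\cong Y\otimes\Bb(\ell^2V)
\end{equation}
that takes $x\in X_v$ to $x\otimes e_{vv}$.
The lemma then follows from (S2) and (S4).

For $w\ne o$, let $w'$ be the neighbor of $w$ on the path to $o$.
Let $(c_w)_{w\ne o}$ be a $*$--free circular family, and put $Z=D*_B(W^*(c_w:w\ne o)\otimes B)$.
Embed $X$ diagonally in $Z\otimes\Bb(\ell^2V)$, and set
\[
y_w=c_w\otimes e_{w'w}.
\]
By (S2) and (S3), the $c_w$ and their adjoints are semicircular over $D$; each $c_w$ pairs only with $c_w^*$, with covariance $E_B$ in either order.
So the $y_w$ and their adjoints are semicircular over $D\otimes\Bb(\ell^2V)$.
On $x=(x_v)\in X$, their only nonzero covariances are
\[
E(y_w^*xy_w)=E_B(x_{w'})\otimes e_{ww},\qquad E(y_wxy_w^*)=E_B(x_w)\otimes e_{w'w'}.
\]
These lie in $X$, so the family is semicircular over $X$.
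They are also the covariances of the vectors $1\otimes1\in H_{w'w}$ and their images under the symmetry, which generate $H_T$.
(If $\Tr(1)=\infty$, use $py_w$ and $p\otimes p$ here, with $p$ ranging over the projections of finite trace in $B$.)
By (S1), $X$ and the $y_w$ generate a copy $\mathcal W$ of $\Gamma(X,H_T)$.

Write the polar decompositions $c_w=u_wb_w$.
By~\cite{V}, the $u_w$ are Haar unitaries, the $b_w$ are quarter--circular, and all of them are $*$--free.
Put $D_o=X_o$ and $D_w=W^*(X_w,b_w)=X_w*_B(L(\Zb)\otimes B)$ for $w\ne o$.
Then $\mathcal W$ is generated by the algebras $D_v\otimes e_{vv}$ and the partial isometries $u_w\otimes e_{w'w}$.

Define $g_o=1$ and $g_w=g_{w'}u_w$.
Conjugation by the unitary $\sum_vg_v\otimes e_{vv}$ takes $u_w\otimes e_{w'w}$ to $1\otimes e_{w'w}$, and these elements generate $1\otimes\Bb(\ell^2V)$.
It therefore takes $\mathcal W$ onto
\[
W^*\big(g_vD_vg_v^*:v\in V\big)\otimes\Bb(\ell^2V).
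\]
The algebras $D_v$ and $W^*(u_w:w\ne o)\otimes B$ are free over $B$.
The $g_v$ commute with $B$, and for $v\ne w$ the product $g_v^*g_w$ is a nontrivial reduced word in free Haar unitaries, so it has trace zero.
Hence the algebras $g_vD_vg_v^*$ are free over $B$.
They generate a copy of $Y$, in which $X_v$ appears as $g_vX_vg_v^*$.
This proves~\eqref{eq:tree}.
\end{proof}

For a type II factor $F$ with specified trace, let $F_{[1]}$ be the II$_1$--factor obtained by compressing $F\otimes\Bb(\ell^2)$ by a projection of trace $1$.

Let $A=\bigoplus_{j\in I'}A_j$ be either a direct sum of type I factors or a single type II factor.
In the first case, let $\alpha_j$ be the trace of a minimal projection of $A_j$.
Let $B=\bigoplus_{i\in I}B_i\subset A$ be a direct sum of type I factors.
Choose a minimal projection $p_i\in B_i$ and put $\beta_i=\Tr(p_i)<\infty$.
For a II$_1$--factor $Q$ we then have $(Q\otimes B_i)_{[1]}\cong Q_{1/\beta_i}$.

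\begin{prop}\label{prop:main}
Let $Q$ be a II$_1$--factor, let $k\in\{2,3,\ldots,\infty\}$, and suppose that
\[
\Pc=A*_B\big((Q*L(\Fb_{4k-1}))\otimes B\big)
\]
is a factor.
Assume that $k=\infty$, or that $I$ and $I'$ are finite and $k$ is sufficiently large.
\begin{enumerate}
\item[(A)]
If $A$ is of type I, then
\[
\Pc_{[1]}\cong\Big(\fp_{i\in I}Q_{1/\beta_i}\Big)*L(\Fb_r),\qquad r=1-|I|+4k\sum_i\beta_i^2-\sum_j\alpha_j^2.
\]
\item[(B)]
If $A$ is a type II factor, then
\[
\Pc_{[1]}\cong A_{[1]}*\Big(\fp_{i\in I}Q_{1/\beta_i}\Big)*L(\Fb_r),\qquad r=-|I|+4k\sum_i\beta_i^2.
\]
\end{enumerate}
Here $r$ means $\infty$ when $k=\infty$, and always $r\ge2$.
The required size of $k$ depends only on $B\subset A$ and its trace in case \textup{(A)}, and only on the $\beta_i$ in case \textup{(B)}.
\end{prop}
\begin{proof}
Put $X_1=A$, $X_2=Q\otimes B$ and $X=X_1\oplus X_2$, and let
\[
H=k(H_{11}\oplus H_{12}\oplus H_{21}\oplus H_{22}).
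\]
We compute $\Gamma(X,H)$ in two ways.

\smallskip
\emph{Over $B$.}
Apply Lemma~\ref{lem:tree} to the tree with one edge.
Here $H_T=H_{12}\oplus H_{21}$ and $Y=A*_B((Q*L(\Zb))\otimes B)$.
Each of the $4k-2$ remaining summands of $H$ contributes one copy of $L^2Y\otimes_BL^2Y$.
By (S3),
\[
z_1\Gamma(X,H)z_1\cong Y*_B(L(\Fb_{4k-2})\otimes B)=\Pc.
\]
As $z_1$ has central support $1$, the algebra $\Gamma(X,H)$ is a factor, and $\Pc_{[1]}\cong\Gamma(X,H)_{[1]}$.

\smallskip
\emph{Over $\Cb$.}
Now regard $X$ as the direct sum of the factors $A_j$ and $Q\otimes B_i$, indexed by $V=I'\sqcup I$, with units $z_v$.
Embed $B$ diagonally in $X$, so that $p_i$ has trace $2\beta_i$ there.
Since $L^2B\cong\bigoplus_iL^2(B)p_i\otimes p_iL^2(B)$, we have
\[
H\cong k\bigoplus_{i\in I}L^2(X)p_i\otimes p_iL^2(X).
\]
Thus $H$ is coarse, and its dimension matrix satisfies
\[
d_{vw}=k\sum_i\Tr(z_vp_i)\Tr(z_wp_i),\qquad\sum_{v,w}d_{vw}=4k\sum_i\beta_i^2.
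\]
Join distinct vertices $v,w\in V$ when $d_{vw}>0$.
This graph does not depend on $k$.
It is connected, because the sum of the $z_v$ over a component is central in the factor $\Gamma(X,H)$.
Fix a spanning tree $T$.

We first make all summands of $X$ type II.
In case (B) they already are, and we put $\Xh=X$ and $d'=d$.
In case (A), choose for each $j$ a minimal projection $f_j\in A_j$ lying under some $p_i$.
Since $k\ge2$, the bimodule $H$ contains two copies of $L^2(X)f_j\otimes f_jL^2(X)\cong L^2A_j$ for every $j$, and their complement is coarse.
By (S3), these copies turn $X$ into
\[
\Xh=(A\otimes L(\Fb_2))\oplus(Q\otimes B).
\]
The complement has dimension matrix $d'$, obtained from $d$ by subtracting $2\alpha_j^2$ from each $d_{jj}$.
In both cases, (S2) gives $\Gamma(X,H)=\Gamma(\Xh,d')$.

Next, amplify $\Xh$ by $\Bb(\ell^2)$ and compress each summand by a projection of trace $1$.
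This replaces $\Xh$ by $X'=\bigoplus_v(\Xh_v)_{[1]}$ and leaves $d'$ unchanged.
By (S4), $\Gamma(X',d')$ is a factor and $\Pc_{[1]}\cong\Gamma(X',d')_{[1]}$.

The summands of $X'$ have units of trace $1$, so we can form the bimodule $H_T$ for $X'$ with $\Cb$ in the role of $B$.
Its dimension matrix is the adjacency matrix of $T$.
If $k=\infty$, then $d'_{vw}=\infty$ on the edges of $T$.
If $V$ is finite, take $k$ so large that $d'_{vw}\ge1$ on these edges and
\[
\delta:=\sum_{v,w}d'_{vw}-2(|V|-1)\ge2.
\]
Since coarse bimodules are determined by their dimensions, in either case the bimodule with matrix $d'$ is isomorphic to $H_T\oplus K$.
Here $K$ is coarse, has a symmetry, and has total dimension $\delta$, with $\delta=\infty$ if $k=\infty$.
Lemmas~\ref{lem:tree} and~\ref{lem:factor} now give
\[
\Pc_{[1]}\cong\Gamma\Big(\big(\fp_{v\in V}(\Xh_v)_{[1]}\big)*L(\Fb_{|V|-1}),\ \delta\Big)
\cong\Big(\fp_{v\in V}(\Xh_v)_{[1]}\Big)*L(\Fb_{|V|-1+\delta}).
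\]
A vertex $i\in I$ contributes $Q_{1/\beta_i}$.
In case (B), the remaining vertex contributes $A_{[1]}$.
In case (A), a vertex $j\in I'$ contributes $L(\Fb_2)_{1/\alpha_j}\cong L(\Fb_{1+\alpha_j^2})$.
Parameters of interpolated free group factors add under free products~\cite{D94,Ra}, and adding them gives the stated values of $r$.
\end{proof}

\section{Subfactors}\label{sec:subf}

In this section we apply Proposition~\ref{prop:main} to the construction of Popa and Shlyakhtenko~\cite{PS}, which we quote in the form summarized at the start of~\cite[\S4]{D}.
Let $M_{-1}\subset M_0$ be a finite index inclusion of II$_1$--factors with standard invariant $\Gc$; by~\cite{P}, every standard lattice arises in this way.
The construction provides commuting squares
\[
\begin{matrix}
B_0&\subset&A_0&\subset&\Mc_0\\
\cup&&\cup&&\cup\\
B_{-1}&\subset&A_{-1}&\subset&\Mc_{-1}
\end{matrix}
\]
with the following properties, where $\eps\in\{-1,0\}$.
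(From here on, the subscripts on $A$ and $B$ refer to this diagram.)

\begin{enumerate}
\item[I.]
The inclusion $\Mc_{-1}\subset\Mc_0$ is $M_{-1}\subset M_0$ tensored with $\Bb(\ell^2)$, with its usual trace.
Thus $(\Mc_\eps)_{[1]}\cong M_\eps$.

\item[II.]
The algebras $A_\eps$ and $B_\eps$ are countable direct sums of type I factors, and their minimal projections have finite trace.
The square they form, with its trace, depends only on $\Gc$.
The inclusion graphs of $B_{-1}\subset B_0$ and $A_{-1}\subset A_0$ are the two standard graphs of $\Gc$.
In particular, all four centers are finite dimensional when $\Gc$ has finite depth.

\item[III.]
For any II$_1$--factor $\Qt$, put
\[
\Pc_\eps=A_\eps*_{B_\eps}(\Qt\otimes B_\eps),\qquad
\widehat\Mc_\eps=\Mc_\eps*_{B_\eps}(\Qt\otimes B_\eps).
\]
Then $\Pc_{-1}\subset\Pc_0$ and $\widehat\Mc_{-1}\subset\widehat\Mc_0$ are inclusions of II$_\infty$--factors.
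Compressing either one by a nonzero finite projection of the smaller factor gives a subfactor with standard invariant $\Gc$.

\item[IV.]
For fixed $\Qt$, the subfactor obtained from $\Pc_{-1}\subset\Pc_0$ is functorial in $\Gc$: embeddings of standard lattices induce commuting square embeddings of subfactors.
\end{enumerate}

Compress the inclusions in III by projections of trace $1$.
We obtain subfactors $P_{-1}\subset P_0$ and $\Mh_{-1}\subset\Mh_0$ with standard invariant $\Gc$, where
\[
P_\eps\cong(\Pc_\eps)_{[1]},\qquad\Mh_\eps\cong(\widehat\Mc_\eps)_{[1]}.
\]
It remains to choose $\Qt$.

\begin{thm}\label{thm:fin}
Let $\Gc$ be a standard lattice of finite depth.
There are positive numbers $s_1,\ldots,s_m$ and $t_1,\ldots,t_n$, and numbers $a,b\in[2,\infty)$, with the following property.
For every II$_1$--factor $Q$, some subfactor $P_{-1}\subset P_0$ with standard invariant $\Gc$ satisfies
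\[
P_0\cong Q_{s_1}*\cdots*Q_{s_m}*L(\Fb_a),\qquad
P_{-1}\cong Q_{t_1}*\cdots*Q_{t_n}*L(\Fb_b).
\]
\end{thm}
\begin{proof}
Take $\Qt=Q*L(\Fb_{4k-1})$, with $k$ finite and large enough for both inclusions $B_\eps\subset A_\eps$, and apply Proposition~\ref{prop:main}(A).
By II, the integer $k$ and all the parameters depend only on $\Gc$.
\end{proof}

\begin{remark}
As in~\cite{D}, the term $L(\Fb_a)$ can be removed if one allows $b>1-n$, in the notation of~\cite{DR}.
By~\cite[Proposition 4]{DR}, rescaling $P_0$ by $t$ rescales each $Q_{s_i}$ by $t$ and multiplies $a+m-1$ by $t^{-2}$, and likewise for $P_{-1}$.
If $m\ge2$, a suitable $t$ makes $a=0$.
To ensure $m\ge2$, first apply the theorem to $Q*Q$ and use $(Q*Q)_s\cong Q_s*Q_s*L(\Fb_{s^{-2}-1})$, from~\cite[Theorem 5]{DR}.
\end{remark}

For the remaining results we use~\cite[Theorem 1.5]{DR00}.
It says that if $F=F(1)*F(2)*\cdots$ is an infinite free product of II$_1$--factors, then
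\begin{equation}\label{eq:DR}
F*L(\Fb_\infty)\cong F,\qquad F_t\cong F(1)_t*F(2)_t*\cdots\quad(t>0).
\end{equation}
(It is stated there for $t<1$; the case $t>1$ follows by applying that case to the factors $F(i)_t$.)

\begin{thm}\label{thm:inf}
Let $\Gc$ be a standard lattice.
There are sequences $(s_i)$ and $(t_i)$ of positive numbers with the following property.
For every II$_1$--factor $Q$, some subfactor $P_{-1}\subset P_0$ with standard invariant $\Gc$ satisfies
\[
P_0\cong\fp_{i=1}^\infty Q_{s_i},\qquad P_{-1}\cong\fp_{i=1}^\infty Q_{t_i}.
\]
\end{thm}
\begin{proof}
Put $P=Q*Q*\cdots$ and $\Qt=P*L(\Fb_\infty)$.
Let $\beta_i$, $i\in I$, be the traces of minimal projections in the summands of $B_\eps$.
Proposition~\ref{prop:main}(A), with $k=\infty$, and~\eqref{eq:DR} give
\[
P_\eps\cong\Big(\fp_{i\in I}P_{1/\beta_i}\Big)*L(\Fb_\infty)
\cong\fp_{i\in I}\big(Q_{1/\beta_i}*Q_{1/\beta_i}*\cdots\big).\qedhere
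\]
\end{proof}

\begin{thm}\label{thm:univ}
Suppose that the fundamental group of the II$_1$--factor $Q$ contains all positive reals, and let $P=Q*Q*\cdots$.
Then every standard lattice $\Gc$ is the standard invariant of a subfactor $N_\Gc\subset P$ with $N_\Gc\cong P$.
The assignment is functorial in the sense of \textup{IV}.
\end{thm}
\begin{proof}
Both factors in Theorem~\ref{thm:inf} are isomorphic to $P$, and by~\eqref{eq:DR} so are all their rescalings.
The factor $\Qt$ used there does not depend on $\Gc$, so IV applies.
\end{proof}

\begin{thm}\label{thm:rel}
Let $M_{-1}\subset M_0$ be a finite index inclusion of II$_1$--factors with standard invariant $\Gc$, and let $Q$ be a II$_1$--factor.
In each of the following cases, there is a subfactor $\Mh_{-1}\subset\Mh_0$ of the stated form with standard invariant $\Gc$.
All parameters depend only on $\Gc$.
\begin{enumerate}
\item[(i)]
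If $\Gc$ has finite depth, then for some $a,b\in[2,\infty)$,
\begin{align*}
\Mh_0&\cong M_0*Q_{s_1}*\cdots*Q_{s_m}*L(\Fb_a),\\
\Mh_{-1}&\cong M_{-1}*Q_{t_1}*\cdots*Q_{t_n}*L(\Fb_b).
\end{align*}
\item[(ii)]
For arbitrary $\Gc$,
\[
\Mh_0\cong M_0*\Big(\fp_{i=1}^\infty Q_{s_i}\Big),\qquad
\Mh_{-1}\cong M_{-1}*\Big(\fp_{i=1}^\infty Q_{t_i}\Big).
\]
\item[(iii)]
If $Q$ and $P$ are as in Theorem~\ref{thm:univ}, then $\Mh_0\cong M_0*P$ and $\Mh_{-1}\cong M_{-1}*P$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:main}(B) to $B_\eps\subset\Mc_\eps$, recalling that $(\Mc_\eps)_{[1]}\cong M_\eps$.
For (i), take $\Qt=Q*L(\Fb_{4k-1})$ with $k$ finite and large.
For (ii), take $\Qt=(Q*Q*\cdots)*L(\Fb_\infty)$ and use~\eqref{eq:DR}.
The choice of $k$ and all the parameters involve only the traces of the minimal projections of $B_{-1}$ and $B_0$, so they depend only on $\Gc$.
Part (iii) is a special case of (ii).
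\end{proof}

\end{document}
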